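# Parabolic induction and Yangians: an exact factorization and a sharp faithfulness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Nazarov showed that their functor from $\mathfrak{gl}_m$-modules to modules over the Yangian $Y(\mathfrak{gl}_n)$ takes parabolically induced modules to tensor products. We extend this theorem to arbitrary modules and to all homological degrees. We then show that on category $\mathcal O$ the functor accounts for all homomorphisms into these tensor products, and for their extensions up to an explicit degree. The bound is optimal for every parabolic subalgebra and every $n<m$. For Verma modules, $n=2$ already gives full faithfulness, whatever $m$ is.

## 1. Introduction

### 1.1. Setting

Write $\mathfrak g=\mathfrak{gl}_m=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n'$, with $\mathfrak n$ strictly lower triangular. A composition $\mathbf m=(m_1,\dots,m_r)$ of $m$ gives a decomposition $\mathfrak g=\mathfrak q\oplus\mathfrak l\oplus\mathfrak q'$, where $\mathfrak l=\bigoplus_t\mathfrak{gl}_{m_t}$, $\mathfrak q\subset\mathfrak n$ and $\mathfrak q'\subset\mathfrak n'$. Put $\mathfrak p=\mathfrak l\oplus\mathfrak q'$ and $\kappa_t=m_1+\dots+m_{t-1}$. For an $\mathfrak l$-module $V$, let $\operatorname{Ind}V=U(\mathfrak g)\otimes_{U(\mathfrak p)}V$, with $\mathfrak q'V=0$.

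Let $\mathcal D$ be the Weyl algebra ($\theta=1$) or the Clifford algebra ($\theta=-1$) on generators $x_{ai},\partial_{ai}$, where $a\le m$ and $i\le n$. Let $\mathcal P$ be its module of polynomials in the commuting, respectively anticommuting, $x_{ai}$. The formula
$$\hat E_{ab}=E_{ab}+\sum_k x_{ak}\partial_{bk}$$
defines an embedding $z\mapsto\hat z$ of $U(\mathfrak g)$ into $\mathcal A=U(\mathfrak g)\otimes\mathcal D$. Define matrices over $\mathcal A[u]$ by
$$P_{ia}=x_{ai},\qquad Q_{bj}=\partial_{bj},\qquad E'_{ab}=E_{ba},\qquad G=u+\theta E'.$$
All inverses are expanded in $u^{-1}$. By [KN1, KN2], the matrix
$$T(u)=1+PG^{-1}Q$$
defines a homomorphism from $Y=Y(\mathfrak{gl}_n)$ to the centralizer $\mathcal A^{\mathfrak g}$ of $\hat{\mathfrak g}$. So $\mathcal E(M)=M\otimes\mathcal P$ is a $(\mathfrak g,Y)$-bimodule for every $\mathfrak g$-module $M$.

We denote matrix blocks by bracketed indices, and put
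$$D_t=G_{[t,t]}-\theta\kappa_t,\qquad T_t(u)=1+P_{[t]}D_t^{-1}Q_{[t]}.$$
For an $\mathfrak l$-module $V$, let $\mathcal E_{\mathfrak l}(V)=V\otimes\mathcal P$, with $Y$ acting through $T_1(u)\cdots T_r(u)$. If $V=V_1\otimes\dots\otimes V_r$, this is the tensor product of the $Y$-modules $\mathcal E(V_t)$, with the shift $u\mapsto u-\theta\kappa_t$ in the $t$-th factor.

### 1.2. Previous results

The main theorem of [KN1], Theorem 2.1, is the isomorphism
$$\mathcal E(\operatorname{Ind}V)_{\mathfrak q}\cong\mathcal E_{\mathfrak l}(V)\tag{1}$$
for $\theta=1$, $r=2$ and $V=V_1\otimes V_2$. The subscript $\mathfrak q$ denotes coinvariants. The theorem was extended to $\theta=-1$ in [KN2], and to partially Fourier-transformed Fock modules by Shapiro [Sh]. There are analogues for twisted Yangians [KN3], for degenerate affine Hecke algebras [KN5], and for Harish-Chandra modules [CW]. These statements concern induced modules, and they identify objects rather than spaces of morphisms.

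On category $\mathcal O$, a dominant weight space of $\mathcal E(M)_{\mathfrak n}$ is an exact functor of $M$. It sends simple modules to simple modules or zero [AS, KN4]. Fujita [F] proved that the Arakawa–Suzuki functor embeds a block of deformed category $\mathcal O$ fully faithfully into Hecke algebra modules. Together with Drinfeld's functor [Dr], this gives full faithfulness for large $n$.

For $n<m$ the functor kills some simple modules in every regular integral block, so that argument does not apply. At the extreme $n=1$, on the blocks considered below, it is Soergel's functor. That functor is fully faithful on projectives [So] but not on Verma modules.

### 1.3. New results

The first theorem removes the hypothesis that the module is induced. Let $J=\hat{\mathfrak q}\mathcal A$. For any $\mathcal A$-module $W$, the class of $T(u)$ modulo this right ideal determines the action of $Y$ on $W_{\mathfrak q}$. Define $\widetilde G$ by
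$$\widetilde G_{[s,t]}=-Q_{[s]}P_{[t]}\ \ (s<t),\qquad \widetilde G_{[t,t]}=D_t,\qquad \widetilde G_{[s,t]}=G_{[s,t]}\ \ (s>t).$$

**Theorem A.** *Let $\theta=\pm1$.*

1. *We have $T(u)\equiv1+P\widetilde G^{-1}Q \pmod J$. For $r=2$ this reads*
$$T(u)\equiv T_1(u)\,\bigl(1+K(u)\bigr)^{-1}\,T_2(u),\qquad K(u)=P_{[2]}D_2^{-1}G_{[2,1]}D_1^{-1}Q_{[1]}.\tag{2}$$

2. *For every $\mathfrak g$-module $M$ there is a natural convergent spectral sequence of $(\mathfrak l,Y)$-bimodules*
$$\mathcal E_{\mathfrak l}\bigl(H_i(\mathfrak q,M)\bigr)\ \Longrightarrow\ H_i\bigl(\mathfrak q,\mathcal E(M)\bigr).$$
*The left side is the first page in total degree $i$. In particular, if $H_i(\mathfrak q,M)=0$ for $i>0$, then $\mathcal E(M)_{\mathfrak q}$ has a natural filtration with associated graded bimodule $\mathcal E_{\mathfrak l}(M_{\mathfrak q})$.*

The entries of $G_{[2,1]}$ span $\mathfrak q'$. The isomorphism (1) is the case of (2) in which $K(u)$ acts by zero.

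For the second theorem let $\theta=1$ and $\rho=(0,-1,\dots,1-m)$. Write $M(\mu)$ and $L(\mu)$ for the Verma module and the simple module of highest weight $\mu-\rho$. Fix $\lambda\in\mathbb C^m$ with $\lambda_a-\lambda_b\notin\mathbb Z_{\le0}$ for $a<b$. Let $FM$ be the weight space
$$FM=\mathcal E(M)_{\mathfrak n}^{\lambda-\rho}.$$
By (1), which is reproved for all $r$ in Section 2,
$$F\operatorname{Ind}(V_1\otimes\dots\otimes V_r)\cong W_1\otimes\dots\otimes W_r.\tag{3}$$
Here $W_t$ is the corresponding weight space of the $(\mathfrak n\cap\mathfrak{gl}_{m_t})$-coinvariants of the shifted module $\mathcal E(V_t)$. In particular, $FM(\mu)$ is a tensor product of evaluation modules $\operatorname{Sym}^{\lambda_a-\mu_a}(\mathbb C^n)$.

Call a block of $\mathcal O$ *stable* if $F$ kills none of its Verma modules. This means that $\lambda-\mu\in\mathbb Z_{\ge0}^m$ for every $M(\mu)$ in the block. Every block, singular and nonintegral ones included, is stable for a suitable $\lambda$.

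Let $\mathcal C$ be a finite direct sum of stable blocks. Let $S$ be the quotient of $Y$ by the common annihilator of the modules $FM$, $M\in\mathcal C$. An *induced flag* is a finite filtration whose quotients have the form $\operatorname{Ind}V$, with $V$ any module in category $\mathcal O$ for $\mathfrak l$.

Write $x_+=\max(x,0)$. Put $d=\infty$ if $n\ge m$, and otherwise
$$d=\sum_{j=1}^{n}\Bigl(n+1-j-\sum_{t=1}^r(m_t-j)_+\Bigr)_+ .\tag{4}$$
For $n<m$ this gives
$$d=\binom{n+1}{2}\ \text{ if }\mathbf m=(1^m),\qquad d=(n+1-m_1)_+(n+1-m_2)_+\ \text{ if }r=2.$$

**Theorem B.** *Let $M\in\mathcal C$ be arbitrary, and let $M'\in\mathcal C$ have an induced flag. The natural map*
$$\operatorname{Ext}^i_{\mathcal O}(M,M')\longrightarrow\operatorname{Ext}^i_S(FM,FM')\tag{5}$$
*is bijective for $i\le d-2$ and injective for $i=d-1$.*

*Both bounds are optimal whenever $n<m$ and $\mathcal C$ contains a regular integral block. In that case (5) fails to be injective for some such pair when $i=d$. If $d\ge1$, it also fails to be surjective for some such pair when $i=d-1$.*

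By (4), $d\ge2$ exactly when $n\ge m_t$ for all $t$, with equality for at most one $t$. Since $\operatorname{Hom}_S=\operatorname{Hom}_Y$, degree zero gives the following strengthening of (3), together with a converse.

**Corollary C.** *Suppose $n\ge m_t$ for all $t$, with equality for at most one $t$. Let $V=V_1\otimes\dots\otimes V_r$, with each $V_t$ in category $\mathcal O$ and $\operatorname{Ind}V\in\mathcal C$. Then for every $M\in\mathcal C$,*
$$\operatorname{Hom}_{\mathfrak g}(M,\operatorname{Ind}V)\ \cong\ \operatorname{Hom}_Y(FM,\,W_1\otimes\dots\otimes W_r).$$
*If $M$ has an induced flag, then $FM\cong W_1\otimes\dots\otimes W_r$ if and only if $M\cong\operatorname{Ind}V$.*

For example, let $n\ge2$ and let $M\in\mathcal C$ be indecomposable with a Verma flag of length at least two. Then $FM$ is indecomposable. So the filtration in Theorem A does not split in general.

To my knowledge Theorem A, and Theorem B in the range $2\le n<m$, are new. The extreme cases $n=1$ and $n\ge m$ of Theorem B can be extracted from existing work and are included for completeness. The higher Ext groups in (5) are taken over $S$, not over $Y$.

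Standard facts about category $\mathcal O$ are used as in [Hu].

## 2. Proof of Theorem A

Write $|a|=t$ if $\kappa_t<a\le\kappa_t+m_t$.

**The factorization.** The computation is a quantum version of the series connection of linear systems [BGK].

Put $X=PG^{-1}=\sum_{s\ge0}(-\theta)^su^{-s-1}X^{(s)}$. Then $X^{(0)}_{ic}=x_{ci}$ and $X^{(s+1)}_{ic}=\sum_eX^{(s)}_{ie}E_{ce}$. Induction on $s$ gives
$$[\hat E_{ab},X_{ic}]=\delta_{bc}X_{ia}.$$
If $|a|<|b|$, then $E_{ba}\in\mathfrak q$ and $G_{ab}+(QP)_{ab}=\theta\hat E_{ba}$. Hence
$$X_{ia}\bigl(G_{ab}+(QP)_{ab}\bigr)=\theta\hat E_{ba}X_{ia}-\theta X_{ib}\equiv-\theta X_{ib}\pmod J.$$
For fixed $b$ there are $\kappa_{|b|}$ such indices $a$. Summing over them gives $P=XG\equiv X\widetilde G$. Since $J$ is a right ideal, $X\equiv\widetilde X:=P\widetilde G^{-1}$. Therefore
$$T\equiv\widetilde T:=1+\widetilde XQ.$$

Put $B_t=1+\sum_{s\le t}\widetilde X_{[s]}Q_{[s]}$, so that $B_0=1$ and $B_r=\widetilde T$. The $t$-th block of the equation $\widetilde X\widetilde G=P$ is
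$$\widetilde X_{[t]}D_t=B_{t-1}P_{[t]}-\sum_{s>t}\widetilde X_{[s]}G_{[s,t]}.$$
Consequently
$$B_t=B_{t-1}T_t-\sum_{s>t}\widetilde X_{[s]}G_{[s,t]}D_t^{-1}Q_{[t]}.\tag{6}$$
For $r=2$ we get $\widetilde X_{[2]}=B_1P_{[2]}D_2^{-1}$, then $B_1=T_1-B_1K$ and $B_2=B_1T_2$. This proves (2).

For any $r$, the coefficients of $\widetilde T$ lie in $U(\mathfrak p)\otimes\mathcal D$. By (6),
$$\widetilde T-T_1\cdots T_r\ \text{ has coefficients in }\ U(\mathfrak p)\mathfrak q'\otimes\mathcal D.\tag{7}$$

This already gives (1) for all $r$ and $V$. Indeed, by the tensor identity, $\operatorname{Ind}V\otimes\mathcal P$ is the free $U(\mathfrak q)$-module on $V\otimes\mathcal P$. The difference (7) acts by zero on that subspace. The same argument works with any $\mathcal D$-module in place of $\mathcal P$.

**The spectral sequence.** Grade $\mathcal A$ and $\mathcal P$ by *level*, giving $x_{ai}$, $\partial_{ai}$ and $E_{ab}$ the levels $|a|$, $-|a|$ and $|a|-|b|$. The entry $\widetilde G_{ab}$ has level $|b|-|a|$, so $\widetilde T$ has level zero. Root vectors in $\mathfrak q'$ have negative level. By (7), the difference $\widetilde T-T_1\cdots T_r$ therefore strictly raises the level in the factor $\mathcal P$. The action of $\mathfrak q$ on $\mathcal P$ also strictly raises the level.

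Let $C_\bullet\to M$ be a free $U(\mathfrak g)$-resolution. For any $\mathfrak q$-module $Z$, the module $C_i\otimes Z$ is $U(\mathfrak q)$-free. Hence $Z\mapsto(C_i\otimes Z)_{\mathfrak q}$ is exact, and the complex $(C_\bullet\otimes\mathcal P)_{\mathfrak q}$ computes $H_*(\mathfrak q,\mathcal E(M))$ as a bimodule.

Filter this complex by the subcomplexes $(C_\bullet\otimes\mathcal P_{\ge p})_{\mathfrak q}$, where $p$ is the level. The algebra $Y$ acts on representatives by $\widetilde T$, so these are complexes of sub-bimodules. The associated graded complex is $(C_\bullet)_{\mathfrak q}\otimes\mathcal P$, with $Y$ acting by $T_1\cdots T_r$. Its homology is $\mathcal E_{\mathfrak l}(H_*(\mathfrak q,M))$.

Everything is a direct sum over the polynomial degree in $\mathcal P$, and the filtration is finite in each degree. So the spectral sequence converges. Chain maps and homotopies between resolutions preserve the filtration, which gives naturality. ∎

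From now on $\theta=1$.

## 3. The functor $F$ is a quotient functor

**Proposition 3.1.** *There is a projective $\Pi\in\mathcal C$ such that $F\cong\operatorname{Hom}_{\mathfrak g}(\Pi,-)$ on $\mathcal C$ and $S=\operatorname{End}_{\mathfrak g}(\Pi)^{\mathrm{op}}$.*

*Proof.* Let $Z\subset\mathcal P$ be the space of polynomials of degree at most $N$, where $N\ge\sum_a(\lambda_a-\mu_a)$ for all $M(\mu)\in\mathcal C$. The action of the centre of $\mathfrak g$ shows that only $M\otimes Z$ contributes to $FM$.

Let $W\in\mathcal O$, and let $W'$ be its component in the block of $M(\lambda)$. Only $W'$ contributes to $\operatorname{Hom}_{\mathfrak g}(M(\lambda),W)$ and to $W_{\mathfrak n}^{\lambda-\rho}$. By dominance, all weights of $W'$ are $\le\lambda-\rho$. So both spaces are naturally the $(\lambda-\rho)$-weight space of $W'$. Thus, as $Y$-modules,
$$FM=\operatorname{Hom}_{\mathfrak g}(M(\lambda),M\otimes Z)=\operatorname{Hom}_{\mathfrak g}(M(\lambda)\otimes Z^*,M).$$
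The module $M(\lambda)\otimes Z^*$ is projective. Let $\Pi$ be its component in $\mathcal C$. It remains to show that each endomorphism $\varphi$ of $M(\lambda)\otimes Z^*$ acts on $F$ as an element of $Y$.

The algebra $U(\mathfrak g)$ maps onto the ad-finite linear endomorphisms of a dominant Verma module [BG]. Hence $\varphi=\sum_k z_k\otimes w_k^*$ for some invariant element $\sum_kz_k\otimes w_k$ of $U(\mathfrak g)\otimes\operatorname{End}Z$, where $w_k^*$ is the transpose. It acts on $f:M(\lambda)\to M\otimes Z$ by
$$f\longmapsto\sum_k(1\otimes w_k)\,\hat z_k\,f .$$
Every endomorphism of $Z$ is the restriction of a differential operator preserving $Z$. By complete reducibility, these lifts can be chosen $GL_m$-equivariantly. So $\varphi$ acts as an element of $\mathcal A^{\mathfrak g}$.

We claim that $\mathcal A^{\mathfrak g}$ is generated by the image of $Y$ and the elements $\hat z$ with $z$ central in $U(\mathfrak g)$. This is a variant of a statement in [KN1, KN4].

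Filter $\mathcal A$ by $\deg E_{ab}=2$ and $\deg x_{ai}=\deg\partial_{ai}=1$. By the first fundamental theorem of invariant theory, the invariants in $\operatorname{gr}\mathcal A$ are generated by $\operatorname{tr}(E'^k)$ and $(PE'^kQ)_{ij}$. The latter are, up to sign, symbols of the generators of $Y$. The diagonal Gelfand invariants have symbols $\operatorname{tr}(E'+QP)^k$. These differ from $\operatorname{tr}(E'^k)$ by polynomials in the $(PE'^sQ)_{ij}$. The claim follows by induction on degree.

Finally, for central $z$ the element $\hat z$ acts on $F$ by the scalar by which $z$ acts on $M(\lambda)$. ∎

## 4. The modules killed by $F$

Let $\mathbb E$ be the vector space with basis $e_z$, $z\in\mathbb C$. Identify the complexified Grothendieck group of $\mathcal O$ with $\mathbb E^{\otimes m}$ by
$$[M(\mu)]=e_\mu:=e_{\mu_1}\otimes\dots\otimes e_{\mu_m}.$$
The symmetric group $\mathfrak S_m$ permutes the factors. Its irreducible representations are labelled by partitions, with $(m)$ labelling the trivial one.

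**Lemma 4.1.** *For $M\in\mathcal C$, we have $FM=0$ if and only if every nonzero $\mathfrak S_m$-isotypic component of $[M]$ is labelled by a partition with more than $n$ rows.*

The proof uses a positivity argument familiar from total positivity and Kazhdan–Lusztig immanants; compare [RS].

*Proof.* Write $[M]=\sum c_\mu e_\mu$. By exactness of $F$ and (3),
$$\dim FM=\sum_\mu c_\mu\prod_a\dim\operatorname{Sym}^{\lambda_a-\mu_a}(\mathbb C^n).\tag{8}$$

Let $f_z\in\operatorname{End}\mathbb E$ send $e_z$ to $e_{z+1}$ and kill the other basis vectors. Its Leibniz action on $\mathbb E^{\otimes m}$ is induced by an exact functor: tensor with $\mathbb C^m$, and project to the central character in which one entry $z$ has become $z+1$. So $(1+yf_z)^{\otimes m}$, the exponential of $y$ times this action, has matrix entries in $\mathbb Q_{\ge0}[y]$ in the basis of simple modules. By dominance, the coefficient of $e_\lambda$ in the class of a module $W$ is the multiplicity $[W:L(\lambda)]\ge0$.

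We now construct an operator $g$ on $\mathbb E$. The construction is made separately, with disjoint sets of variables, in each class of $\mathbb C/\mathbb Z$ containing some $\lambda_a$.

A block is closed under permutations of congruent entries of $\mu$. So stability gives $\lambda_a-\mu_b\ge0$ whenever this difference is an integer. We may therefore identify the class with $\mathbb Z$, by a translation, so that the $\mu_b$ in it lie in $[-\ell,0]$ and the $\lambda_a$ in it lie in $[0,\ell]$, for some $\ell\ge1$. Put
$$g=g^{(n)}\cdots g^{(1)},\qquad g^{(k)}=(1+y^{(k)}_{\ell-1}f_{\ell-1})\cdots(1+y^{(k)}_{-\ell}f_{-\ell}).$$
For $-\ell\le i\le j\le\ell$, its matrix entries are
$$g_{ji}=\sum_{1\le k_i\le\dots\le k_{j-1}\le n}y_i^{(k_i)}\cdots y_{j-1}^{(k_{j-1})}.$$

Let $p(y)=\sum_\mu c_\mu\prod_ag_{\lambda_a\mu_a}$ be the coefficient of $e_\lambda$ in $g^{\otimes m}[M]$. It is a polynomial with nonnegative coefficients, and $p(1,\dots,1)=\dim FM$ by (8). Hence
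$$FM=0\iff p=0\text{ identically}.$$

Substitute $y_0^{(k)}=\alpha_k\beta_k$. For $i\le0$ and $j\ge1$ define vectors $\psi_i,\phi_j$ with $n$ components by
$$\psi_i^{(k)}=\alpha_k\!\!\sum_{k_i\le\dots\le k_{-1}\le k}\!\!y_i^{(k_i)}\cdots y_{-1}^{(k_{-1})},\qquad
\phi_j^{(k)}=\beta_k\!\!\sum_{k\le k_1\le\dots\le k_{j-1}}\!\!y_1^{(k_1)}\cdots y_{j-1}^{(k_{j-1})}.$$
Thus $\psi_0^{(k)}=\alpha_k$ and $\phi_1^{(k)}=\beta_k$. Put also $\phi_0=(0,\dots,0,\alpha_n^{-1})$. Then $g_{ji}=\langle\phi_j,\psi_i\rangle$ for $i\le0\le j$.

The components of the $\psi_i$ ($i\le0$) and the $\phi_j$ ($j\ge1$) are algebraically independent. To see this, order the $\psi_i^{(k)}$ by decreasing $i$ and then increasing $k$. For $i<0$, each introduces exactly one new variable, $y_i^{(k)}$, linearly and with nonzero coefficient. Order the $\phi_j^{(k)}$ by increasing $j$ and then decreasing $k$. For $j>1$, each introduces $y_{j-1}^{(k)}$ in the same way. So the Jacobian is triangular with nonzero diagonal.

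Consider now the expression
$$\sum_\mu c_\mu\prod_a\langle\phi_{\lambda_a},\psi_{\mu_a}\rangle .$$
It is linear in each $\phi_{\lambda_a}$, because the $\lambda_a$ are distinct. It is invariant under a separate copy of $GL_n$ for each class, so the special form of $\phi_0$ is no restriction. Hence $p=0$ if and only if this expression vanishes for all covectors $\phi_j$ and vectors $\psi_i$.

This says that $\psi^{\otimes m}[M]=0$ for every linear map $\psi:\mathbb E\to\mathbb C^n$. By Schur–Weyl duality, the common kernel of these maps is the sum of the isotypic components with more than $n$ rows. ∎

For a simple $L\in\mathcal O$, filter $L$ by applying the standard filtration of $U(\mathfrak n)$ to the highest weight vector. Using the trace form, $\operatorname{gr}L$ is a module over $\mathbb C[\mathfrak n']$. Its support $\operatorname{Ass}L\subset\mathfrak n'$ is the associated variety of $L$. We use two theorems of Joseph and Hotta [J1, J2, Ho].

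* There is a nilpotent orbit $\mathbb O_\nu$, of Jordan type $\nu$, such that $\operatorname{Ass}L$ is a union of irreducible components of $\overline{\mathbb O_\nu\cap\mathfrak n'}$.
* The torus-equivariant multidegrees of the components of $\overline{\mathbb O_\nu\cap\mathfrak n'}$ (the Joseph polynomials) form a basis of an irreducible $\mathfrak S_m$-submodule of type $\nu$ in $\mathbb C[h_1,\dots,h_m]$.

**Proposition 4.2.** *If $L\in\mathcal C$ is simple and $FL=0$, then $\dim\ker X>n$ for every $X\in\operatorname{Ass}L$.*

*Proof.* The map $\mathbb E^{\otimes m}\to\mathbb C[[h_1,\dots,h_m]]$ given by $e_\mu\mapsto\exp(\sum_a\mu_ah_a)$ is $\mathfrak S_m$-equivariant. It sends $[L]$ to
$$e^{\rho(h)}\operatorname{ch}L\cdot\prod_{a<b}(1-e^{h_b-h_a}).$$
The lowest homogeneous term of this series is, up to sign, the multidegree of $\operatorname{gr}L$. By the two theorems just quoted, it is a nonzero vector of type $\nu$. By Lemma 4.1, $\nu$ has more than $n$ rows. So every matrix in $\overline{\mathbb O_\nu}$ has kernel of dimension greater than $n$. ∎

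## 5. Vanishing of extensions

For a partition or composition $\pi$ of $m$, put
$$b_j(\pi)=\sum_i(\pi_i-j)_+,\qquad \mathbf a(\pi)=\sum_i\binom{\pi_i}2=\sum_{j\ge1}b_j(\pi).$$
For partitions, $\pi$ dominates $\sigma$ if and only if $b_j(\pi)\ge b_j(\sigma)$ for all $j$. Also $\dim\mathfrak q=\binom m2-\mathbf a(\mathbf m)$. In this section $n<m$.

**Lemma 5.1.** *For each $X_0\in\mathfrak l\cap\mathfrak n'$, the set $\{X\in X_0+\mathfrak q':\dim\ker X>n\}$ has codimension at least $d$ in $X_0+\mathfrak q'$.*

*Proof.* Let $\mathbb O$ be a nilpotent orbit meeting this set, and let $\pi$ be the transpose of its Jordan type. Then $\pi_1>n$. Let $\sigma$ be the partition formed by all the parts of the transposed Jordan types of the $r$ diagonal blocks of $X_0$. It refines $\mathbf m$, so $b_j(\sigma)\le b_j(\mathbf m)$.

Refine the flag stabilized by $\mathfrak p$ using the kernels of the powers of these diagonal blocks. Every $X\in X_0+\mathfrak q'$ maps each term of the refined flag into the previous one. So $X$ lies in the nilradical of a parabolic subalgebra of Levi type $\sigma$. The corresponding Richardson orbit has Jordan type transpose to $\sigma$. The closure order on orbits [CM, Chapters 6–7] now shows that $\pi$ dominates $\sigma$.

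Thus $b_j(\pi)-b_j(\sigma)$ is nonnegative. It is also at least $n+1-j-b_j(\mathbf m)$, since $\pi_1\ge n+1$. Summing over $j\ge1$ gives
$$\mathbf a(\pi)-\mathbf a(\sigma)\ge d.$$

Let $\mathbb O_0$ be the orbit of $X_0$ under the Levi subgroup. A nilpotent orbit meets the nilradical of a Borel subalgebra in a variety of half its dimension [CG, §3.3]. So
$$\dim(\mathbb O\cap\mathfrak n')=\binom m2-\mathbf a(\pi),\qquad \dim(\mathbb O_0\cap\mathfrak n')=\mathbf a(\mathbf m)-\mathbf a(\sigma).$$
The fibres of the projection $\mathbb O\cap\mathfrak n'\to\mathfrak l\cap\mathfrak n'$ over points of $\mathbb O_0\cap\mathfrak n'$ are all conjugate to $\mathbb O\cap(X_0+\mathfrak q')$. Hence
$$\dim\bigl(\mathbb O\cap(X_0+\mathfrak q')\bigr)\le\dim\mathfrak q'-\bigl(\mathbf a(\pi)-\mathbf a(\sigma)\bigr)\le\dim\mathfrak q'-d.$$
There are finitely many nilpotent orbits, so the lemma follows. ∎

For a subalgebra $\mathfrak s\supset\mathfrak h$, write $\operatorname{Ext}_{\mathfrak s,\mathfrak h}$ for Ext in the category of $\mathfrak h$-semisimple $\mathfrak s$-modules. By Delorme's theorem, $\operatorname{Ext}_{\mathcal O}=\operatorname{Ext}_{\mathfrak g,\mathfrak h}$ on category $\mathcal O$; see [Hu, §6.15].

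**Proposition 5.2.** *Let $L\in\mathcal C$ be simple with $FL=0$, and let $M'$ have an induced flag. Then $\operatorname{Ext}^i_{\mathcal O}(L,M')=0$ for $i<d$.*

*Proof.* We may assume $M'=\operatorname{Ind}V$.

*Step 1: associated graded modules.* Put $R=\mathbb C[\mathfrak n']$ and $R_0=\mathbb C[\mathfrak l\cap\mathfrak n']\subset R$. As a $U(\mathfrak n)$-module, $M'=U(\mathfrak n)\otimes_{U(\mathfrak n\cap\mathfrak l)}V$. So a good filtration of $V$ gives one of $M'$ with
$$\operatorname{gr}M'=R\otimes_{R_0}\operatorname{gr}V.$$

Let $\mathfrak P$ be a prime in the supports of both $\operatorname{gr}L$ and $\operatorname{gr}M'$, and put $\mathfrak P_0=\mathfrak P\cap R_0$. By Proposition 4.2 and Lemma 5.1, the fibres of $\operatorname{Ass}L\to\mathfrak l\cap\mathfrak n'$ have dimension at most $\dim\mathfrak q'-d$. So the regular local ring $R_{\mathfrak P}/\mathfrak P_0R_{\mathfrak P}$ has dimension
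$$\dim\mathfrak q'-\bigl(\dim R/\mathfrak P-\dim R_0/\mathfrak P_0\bigr)\ge d.$$
The depth formula for flat local homomorphisms [BH, 1.2.16] gives
$$\operatorname{depth}(\operatorname{gr}M')_{\mathfrak P}=\operatorname{depth}(\operatorname{gr}V)_{\mathfrak P_0}+\operatorname{depth}R_{\mathfrak P}/\mathfrak P_0R_{\mathfrak P}\ge d.$$
The first nonvanishing degree of $\operatorname{Ext}_R(\operatorname{gr}L,\operatorname{gr}M')$ is the infimum of these depths [BH, 1.2.10]. Hence these Ext groups vanish in degrees below $d$.

A filtered free resolution of $L$ exhibits $\operatorname{gr}\operatorname{Ext}^i_{U(\mathfrak n)}(L,M')$ as a subquotient of $\operatorname{Ext}^i_R(\operatorname{gr}L,\operatorname{gr}M')$; see [Bj, Chapter 2]. Therefore
$$\operatorname{Ext}^i_{U(\mathfrak n)}(L,M')=0\qquad(i<d).\tag{9}$$

*Step 2: passage to $\mathcal O$.* Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Tensoring the relative Chevalley–Eilenberg resolution of the trivial module [BGG, §9] with $L$ gives a resolution of $L$ by the modules
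$$C_k=U(\mathfrak g)\otimes_{U(\mathfrak b)}\bigl(\Lambda^k(\mathfrak g/\mathfrak b)\otimes L\bigr).$$
By Shapiro's lemma, $\operatorname{Ext}^i_{\mathfrak g,\mathfrak h}(C_k,M')$ is the zero weight space of $\operatorname{Ext}^i_{U(\mathfrak n)}(\Lambda^k(\mathfrak g/\mathfrak b)\otimes L,M')$. As an $\mathfrak n$-module, $\Lambda^k(\mathfrak g/\mathfrak b)\otimes L$ has a finite filtration with quotients $L$. So by (9) these groups vanish for all $k$ and all $i<d$. Dimension shifting along $C_\bullet$ finishes the proof. ∎

## 6. Proof of Theorem B

### 6.1. Bijectivity and injectivity

Call an injective $I\in\mathcal C$ *good* if $F$ kills no simple submodule of $I$. For good $I$, the $S$-module $FI$ is injective and
$$\operatorname{Hom}_{\mathfrak g}(M,I)=\operatorname{Hom}_S(FM,FI)\qquad\text{for all }M\in\mathcal C.\tag{10}$$
Indeed, by Proposition 3.1, $F$ has a right adjoint $F'$ with $FF'\cong\mathrm{id}$. The object $F'(S^*)$ represents $M\mapsto(FM)^*$. So its indecomposable summands are exactly the indecomposable good injectives, and both assertions follow by adjunction. The rest of this subsection is the usual argument from the theory of highest weight covers [Ro].

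Let $M'\to I^\bullet$ be a minimal injective resolution in $\mathcal C$. The multiplicity of a simple $L$ in the socle of $I^i$ is $\dim\operatorname{Ext}^i_{\mathcal O}(L,M')$. Hence $I^i$ is good for $i<d$. For $n<m$ this is Proposition 5.2. For $n\ge m$, Lemma 4.1 shows that no simple module is killed.

Put $\Omega^i=\ker(I^i\to I^{i+1})$ and $I^{-1}=0$. For $i<d$, the two sides of (5) are the cokernels of
$$\operatorname{Hom}(M,I^{i-1})\to\operatorname{Hom}(M,\Omega^i)\quad\text{and}\quad\operatorname{Hom}_S(FM,FI^{i-1})\to\operatorname{Hom}_S(FM,F\Omega^i).\tag{11}$$
The two sources are identified by (10). The map between the two targets is injective because $I^i$ is good. It is bijective if $I^{i+1}$ is also good. This proves the first assertion of the theorem.

### 6.2. Optimality

Assume that $n<m$ and that $\mathcal C$ contains a regular integral block. The parameters $\mu$ of that block are the permutations of a strictly increasing sequence $\mu^0$ with integer differences. We use two facts about $\mu=w\mu^0$. Let $\pi$ be the transpose of the Robinson–Schensted shape of $\mu$, so that $\pi_1$ is the length of its longest decreasing subsequence.

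* By Joseph's theorem, $\operatorname{GKdim}L(\mu)=\binom m2-\mathbf a(\pi)$; see [BX].
* By the Kazhdan–Lusztig theorem, $[L(\mu)]=C_we_{\mu^0}$, where $C_w=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}P_{v,w}(1)\,v$. The element $C_w$ kills the irreducible representation of type $\nu$ unless $\nu$ is dominated by the shape of $w$ [RSS, §1.4].

By the second fact and Lemma 4.1, $FL(\mu)=0$ whenever $\pi_1>n$.

**A killed module of the right size.** The integer sequence
$$\max\bigl(b_j(\mathbf m),(n+1-j)_+\bigr),\qquad j\ge0,$$
is convex, starts at $m$, and is eventually zero. So it equals $b_j(\pi)$ for a partition $\pi$ of $m$. This partition dominates the decreasing rearrangement of $\mathbf m$. It also satisfies $\pi_1>n$ and $\mathbf a(\pi)-\mathbf a(\mathbf m)=d$.

By dominance there is a semistandard tableau of shape $\pi$ and content $\mathbf m$. Standardize it, transpose it, and use it as a recording tableau. We obtain a parameter $\mu$ in the block, with transposed shape $\pi$, which decreases on each of the $r$ intervals defined by $\mathbf m$.

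Put $L=L(\mu)$. Then $FL=0$. The module $L$ is locally $\mathfrak l$-finite, hence finitely generated over $U(\mathfrak q)$. Its Gelfand–Kirillov dimension is $\dim\mathfrak q-d$.

**A nonzero extension in degree $d$.** Enveloping algebras have the Cohen–Macaulay property [Bj, Chapter 2]: the first nonzero group $\operatorname{Ext}^i_{U(\mathfrak q)}(L,U(\mathfrak q))$ occurs for $i=\dim\mathfrak q-\operatorname{GKdim}L=d$.

This group is a direct sum of finite-dimensional simple $\mathfrak l$-modules. To see this, resolve $L$ over $\mathfrak p^-=\mathfrak l\oplus\mathfrak q$ by modules $U(\mathfrak q)\otimes V_k$ with $V_k$ finite-dimensional and semisimple. So there is a finite-dimensional simple $\mathfrak l$-module $V$ with
$$\operatorname{Ext}^d_{U(\mathfrak q)}(L,\operatorname{Ind}V)^{\mathfrak l}=\bigl(\operatorname{Ext}^d_{U(\mathfrak q)}(L,U(\mathfrak q))\otimes V\bigr)^{\mathfrak l}\ne0.$$
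The lower Ext groups over $U(\mathfrak q)$ vanish. Hence the Hochschild–Serre spectral sequence for $\mathfrak q\subset\mathfrak p^-$ identifies this space with $\operatorname{Ext}^d_{\mathfrak p^-,\mathfrak h}(L,\operatorname{Ind}V)$.

Let $\Xi=U(\mathfrak g)\otimes_{U(\mathfrak p^-)}\mathbb C$, and let $\Xi^\vee$ be the sum of the weight spaces of its contragredient. The weights of $\Xi$ are bounded below and those of $\operatorname{Ind}V$ are bounded above. So the sum of the weight spaces of $\operatorname{Hom}_{\mathbb C}(\Xi,\operatorname{Ind}V)$ is $\Xi^\vee\otimes\operatorname{Ind}V$. Shapiro's lemma and adjunction give
$$0\ne\operatorname{Ext}^d_{\mathfrak p^-,\mathfrak h}(L,\operatorname{Ind}V)=\operatorname{Ext}^d_{\mathfrak g,\mathfrak h}(\Xi\otimes L,\operatorname{Ind}V)=\operatorname{Ext}^d_{\mathfrak g,\mathfrak h}(L,\Xi^\vee\otimes\operatorname{Ind}V).$$

The module $\Xi^\vee$ is a union of finite-dimensional $\mathfrak p$-submodules. By the tensor identity, $\Xi^\vee\otimes\operatorname{Ind}V$ is therefore an ascending union of modules with finite flags of quotients $\operatorname{Ind}V'$, where $V'$ is finite-dimensional and simple. The functor $\operatorname{Ext}^d_{\mathfrak g,\mathfrak h}(L,-)$ commutes with ascending unions, because $L$ has a resolution by finitely generated projectives. So for some such $M'=\operatorname{Ind}V'$,
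$$\operatorname{Ext}^d_{\mathcal O}(L,M')\ne0.$$
This $M'$ is indecomposable, so it lies in the block of $L$, and hence in $\mathcal C$. Since $FL=0$, the map (5) is not injective for $M=L$ and $i=d$.

**Failure of surjectivity in degree $d-1$.** Let $d\ge1$, and take the minimal injective resolution of this $M'$. Then $L$ embeds in $\Omega^d=I^{d-1}/\Omega^{d-1}$. Let $M\subset I^{d-1}$ be the preimage of $L$. Then $FM=F\Omega^{d-1}$. By (11), the identity map of this module defines a class in $\operatorname{Ext}^{d-1}_S(FM,FM')$.

Suppose this class were in the image of (5). Coboundaries lift by (10), so the identity map would equal $F(f)$ for some $f:M\to\Omega^{d-1}$. Since $I^{d-1}$ is good, (10) would force the composite $M\to\Omega^{d-1}\subset I^{d-1}$ to be the inclusion of $M$. This is impossible, because $M\not\subset\Omega^{d-1}$. Theorem B is proved. ∎
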